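\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}

\title{A Short Reduction from $(\min,+)$-Convolution\\
to Cut Problems in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abboud, Cohen-Addad and Klein [STOC 2020] reduced $(\min,+)$-Convolution to
Sparsest Cut, Minimum Quotient Cut and Minimum Bisection in planar graphs of
treewidth at most three with unit vertex weights. We give a short proof that
relies on no earlier result. One lemma lists all cuts of a three-path graph
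whose sparsity is below a threshold, and this list serves for all three
problems. Planar duality and auxiliary vertex weights are not needed, and the
graphs have maximum degree three. An $O(n^{2-\eps})$ algorithm for any of the
cut problems yields time $O(n^{2-\eps})$ for the decision version of
$(\min,+)$-Convolution and time $O(n^{2-\eps/2}\log n)$ for computing the
convolution.
\end{abstract}

\section{Introduction}

\paragraph{Cuts and Convolutions.}
Sparsest Cut, Minimum Quotient Cut and Minimum Bisection are three ways of
asking for a cheap partition of a graph into two large parts. With unit vertex
weights and bounded treewidth, dynamic programming solves each of them in
quadratic time~\cite{HKS,BJ}. The expensive step, merging two tables, is an
instance of the following problem.

\begin{definition}[$(\min,+)$-Convolution]
Given integers $a_0,\dots,a_{n-1}$ and $b_0,\dots,b_{n-1}$ of absolute value
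$n^{O(1)}$, compute $c^*_k=\min_{i+j=k}(a_i+b_j)$ for $0\le k\le 2n-2$.
In the decision version, \emph{$(\min,+)$-Convolution Upper Bound}, a third such
sequence $(c_k)$ is given, and we ask whether $a_i+b_j\ge c_{i+j}$ holds
throughout.
\end{definition}

There are also reductions in the other direction. Eiben, Lokshtanov and
Mouawad~\cite{ELM} reduced $(\min,+)$-Convolution to Minimum Bisection in trees,
and Hanaka, Kobayashi and Sone~\cite{HKS} replaced trees by paths. The two ratio
objectives are easy on trees. For them the reduction is the main result of
Abboud, Cohen-Addad and Klein~\cite[Theorem~1]{ACK}, and we know of no other
proof.

The graph in~\cite{ACK} consists of three paths between two vertices of large
weight. The analysis first determines the shape of an optimal cut for each
objective. For the ratio objectives it uses theorems of Park and
Phillips~\cite{PP} and Patel~\cite{Patel} on optimal cuts as simple cycles of the
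dual. It then handles unbalanced cuts, one objective at a time, and finally
simulates the vertex weights by pendant vertices.

\begin{question}
Can one elementary calculation replace these steps?
\end{question}

It can. Rather than study optimal cuts, we list \emph{every} cut whose sparsity
is below a fixed threshold. They all turn out to be bisections, which is why the
choice of objective does not matter. Our instances are \emph{theta graphs}: two
vertices joined by three internally disjoint paths, and nothing else. These are
planar, with treewidth two and maximum degree three.

\begin{theorem}\label{thm:main}
Let $0<\eps\le 1$.\footnote{A larger $\eps$ would leave no time to read the
graph.} Suppose that one of Sparsest Cut, Minimum Quotient Cut and Minimum
Bisection has an $O(n^{2-\eps})$-time algorithm on $n$-vertex planar graphs of
treewidth at most $3$, or even just on theta graphs, with unit vertex weights and
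total edge cost $n^{O(1)}$. Then
\begin{itemize}
\item[(a)] $(\min,+)$-Convolution Upper Bound can be solved in $O(n^{2-\eps})$
time, and
\item[(b)] $(\min,+)$-Convolution can be solved in $O(n^{2-\eps/2}\log n)$ time.
\end{itemize}
\end{theorem}

\paragraph{The Exponents.}
The statement printed in~\cite{ACK} uses the same letter $\eps$ in its hypothesis
and its conclusion. Its proof establishes~(a) and then cites the equivalence of
Cygan et al.~\cite{CMWW}, which changes $\eps$ to some $\eps'>0$, namely $\eps/2$
up to logarithmic factors in the running time. Theorem~\ref{thm:main} thus
contains everything that proof gives. Neither that proof nor ours computes the
whole convolution with the \emph{same} $\eps$. See~\cite{SVX} for obstacles to
removing the analogous loss for triangle problems.

The explicit exponents matter today. Alman and Vassilevska Williams~\cite{AV}
have refuted the $(\min,+)$-Convolution conjecture, so the theorem no longer
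supports a quadratic lower bound. It still transfers algorithms: for example,
near-linear time for planar Sparsest Cut would give $\tilde O(n^{3/2})$ time for
$(\min,+)$-Convolution. We make no use of~\cite{AV}.

\paragraph{Earlier Ideas.}
The three parallel paths, with one sequence reversed and a large offset added to
the costs, come from~\cite{ACK}. For Minimum Bisection, the observation that a
cheap cut can afford only three edges appears in~\cite{ACK,HKS}, and padding by
paths of expensive edges appears in~\cite{HKS}. Part~(b) is a compact form of the
blocking technique of Vassilevska Williams and Williams~\cite{VW}, which was
adapted to convolutions in~\cite{BIS,CMWW}; we include it so that the proof is
complete. Our contribution is the common analysis of the three objectives through
Lemma~\ref{lem:sparse}.

\section{The Three Cut Problems}

Let $G=(V,E)$ have positive edge costs and unit vertex weights. A \emph{cut} is a
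set $S$ with $\emptyset\ne S\ne V$, which we identify with its complement. Its
edges are those with exactly one end in $S$, and $\cost(S)$ is their total cost.
\emph{Sparsest Cut} and \emph{Minimum Quotient Cut} ask for a cut that minimizes
\[
\frac{\cost(S)}{|S|\,|V-S|}
\qquad\text{and}\qquad
\frac{\cost(S)}{\min\{|S|,|V-S|\}},
\]
respectively. \emph{Minimum Bisection} asks for a cheapest cut with
$|S|=|V|/2$.

\subsection{Proof of Theorem~\ref{thm:main}(a): Finding a violation}
\label{sec:violation}

Let $n,U\ge1$ be integers. Let $(a_i)$, $(b_j)$, $(c_k)$ be sequences of integers
in $[-U,U]$, each indexed by a subset of $\{0,\dots,n\}$. A \emph{violation} is a
pair $(i,j)$ such that $a_i,b_j,c_{i+j}$ are defined and $a_i+b_j<c_{i+j}$. We
will find a violation, or learn that there is none, with one call to the cut
algorithm.

\paragraph{The Reduction.}
Put $h=6n+1$ and $M=Uh^2$. Join two vertices $u,v$ by three internally disjoint
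paths $P_A,P_B,P_C$. Each path has $4n+1$ edges, numbered $-2n,\dots,2n$ from $u$
to $v$, so the graph has $12n+2=2h$ vertices. For the entries of the three
sequences, let
\begin{itemize}
\item edge $i$ of $P_A$ cost $M+a_i$,
\item edge $j$ of $P_B$ cost $M+b_j$, and
\item edge $-k$ of $P_C$ cost $M-c_k$.
\end{itemize}
Call these edges \emph{light}. All other edges cost $3M$; see
Figure~\ref{fig:theta}. Every edge costs at least $M-U>3M/4$, and the total cost
is $O(Un^3)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[dashed] (-5,0)--(-4,1)--(0,1)    (2,1)--(4,1)--(5,0);
\draw[dashed] (-5,0)--(0,0)            (2,0)--(5,0);
\draw[dashed] (-5,0)--(-4,-1)--(-2,-1) (0,-1)--(4,-1)--(5,0);
\draw[very thick] (0,1)--node[above]{$a_0,\dots,a_n$}(2,1);
\draw[very thick] (0,0)--node[above]{$b_0,\dots,b_n$}(2,0);
\draw[very thick] (-2,-1)--node[above]{$c_n,\dots,c_0$}(0,-1);
\fill (-5,0) circle (2pt) node[left]{$u$};
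\fill (5,0) circle (2pt) node[right]{$v$};
\node[above] at (-3.4,1) {$P_A$};
\node[above] at (-3.4,0) {$P_B$};
\node[above] at (-3.4,-1) {$P_C$};
\end{tikzpicture}
\caption{The theta graph. The light edges lie in the solid segments.}
\label{fig:theta}
\end{figure}

Deleting the light edges $i$, $j$, $-k$ from $P_A,P_B,P_C$, respectively, leaves
two components. The one containing $u$, which we call $S_{ijk}$, has
$1+(2n+i)+(2n+j)+(2n-k)$ vertices. Thus
\begin{equation}\label{eq:ijk}
|S_{ijk}|=h+(i+j-k),\qquad \cost(S_{ijk})=3M+(a_i+b_j-c_k).
\end{equation}

\paragraph{Correctness of the Reduction.}
Call a cut $S$ \emph{sparse} if
\begin{equation}\label{eq:sparse}
\cost(S)\;<\;3U\,|S|\,|V-S|\;=\;3M-3U\,(|S|-h)^2 .
\end{equation}

\begin{lemma}\label{lem:sparse}
The sparse cuts are exactly the bisections $S_{i,j,i+j}$ for which $(i,j)$ is a
violation.
\end{lemma}

\begin{proof}
A sparse cut costs less than $3M$, so it has at most three edges, all of them
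light. Suppose that it has $u$ and $v$ on the same side. Then it meets each path
in an even number of edges, so it consists of two light edges of one path. At
most $n$ vertices lie between these edges, so by~\eqref{eq:sparse} it costs less
than $3U\cdot n\cdot 2h<M$. This is impossible, since two edges cost more
than~$M$.

Hence a sparse cut separates $u$ from $v$. It then has exactly one edge on each
path, so it is some $S_{ijk}$. By~\eqref{eq:ijk} and~\eqref{eq:sparse}, the cut
$S_{ijk}$ is sparse if and only if
\[
(a_i+b_j-c_k)+3U\,(i+j-k)^2<0 .
\]
The first term is at least $-3U$, so this holds if and only if $k=i+j$ and
$a_i+b_j<c_k$.
\end{proof}

If there is no violation, then no cut is sparse. If there is one, then some
bisection costs less than $3M=3Uh^2$. Comparing an optimal cut $S$ with this
bisection gives
\[
\cost(S)<
\begin{cases}
3U\,|S|\,|V-S| & \text{for Sparsest Cut},\\
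3U\,h\min\{|S|,|V-S|\} & \text{for Minimum Quotient Cut and Minimum Bisection}.
\end{cases}
\]
The larger side of a cut has at least $h$ vertices, so $S$ is sparse in every
case, and by Lemma~\ref{lem:sparse} its edges name a violation. Apart from the
call to the cut algorithm on $12n+2$ vertices, all of this takes $O(n)$ time.
This proves~(a). \qed

\subsection{Proof of Theorem~\ref{thm:main}(b): Computing the convolution}

Adding a constant to both input sequences only shifts the output, so assume that
their entries are nonnegative. Let $U=n^{O(1)}$ be a power of two larger than
every sum $a_i+b_j$. Put $m=\lceil\sqrt n\,\rceil$, and split $\{0,\dots,n-1\}$
into at most $m$ intervals of at most $m$ indices each. The following procedure
finds the bits of all the $c^*_k$, most significant first.

\begin{tabbing}
\qquad\=\quad\=\quad\=\quad\=\kill
\> set $c_k=0$ for $0\le k\le 2n-2$\\
\> for $\delta=U/2,\,U/4,\,\dots,\,1$\\
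\>\> add $\delta$ to every $c_k$\\
\>\> for each ordered pair $I,J$ of intervals\\
\>\>\> while there is a violation $(i,j)\in I\times J$\\
\>\>\>\> subtract $\delta$ from $c_{i+j}$
\end{tabbing}

\begin{claim}\label{cl:round}
If round $\delta$ starts with $c_k\le c^*_k<c_k+2\delta$, then it lowers $c_k$ at
most once and ends with $c_k\le c^*_k<c_k+\delta$.
\end{claim}

\begin{proof}
Let $x$ be the starting value of $c_k$. A violation with $i+j=k$ exists exactly
when $c_k>c^*_k$. So if $c^*_k\ge x+\delta$, then $c_k$ stays at $x+\delta$.
Otherwise $c_k$ is lowered to $x$, at the latest when $I\times J$ contains a pair
attaining $c^*_k$. It is not lowered again, because $x\le c^*_k$.
\end{proof}

Initially $0\le c^*_k<U$, so by induction the procedure ends with $c_k=c^*_k$ for
all $k$. In each round the test of the while loop fails at most $m^2$ times and,
by Claim~\ref{cl:round}, succeeds at most $2n-1$ times. There are therefore
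$O(n\log n)$ tests in total.

A test involves only the entries of the three sequences indexed by $I$, $J$ and
$I+J$, and these lie in $[0,U]$. Subtracting $\min I$, $\min J$ and
$\min I+\min J$ from the respective indices moves them into $\{0,\dots,2m\}$ and
preserves the relation $i+j=k$. So Section~\ref{sec:violation} carries out the
test with one call on a theta graph with $24m+2$ vertices and total cost
$O(Um^3)=m^{O(1)}$. The total time is
$O(n\log n\cdot m^{2-\eps})=O(n^{2-\eps/2}\log n)$. This proves~(b). \qed

\paragraph{Other Conventions.}
The theorem also holds if the cut algorithm reports only the optimal value. In
Section~\ref{sec:violation}, a violation exists exactly when this value is below
$3U$, $3Uh$ or $3M$, for sparsity, quotient or bisection respectively. In that
case optimal cuts are bisections, so the value determines the least
$a_i+b_j-c_{i+j}$. To recover the indices, first multiply all entries by $n+1$
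and add $i$ to $a_i$, enlarging $U$ accordingly. The violations are unchanged,
the least value modulo $n+1$ gives $i$, and a linear scan gives $j$.

If treewidth exactly $3$ is required, join the neighbors of $u$ on $P_A$ and
$P_B$ by an edge of cost $3M$. The graph becomes a subdivision of $K_4$. No cut
gets cheaper and no $S_{ijk}$ changes its cost, so Lemma~\ref{lem:sparse} still
holds.

\end{document}
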